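\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\eps{\varepsilon}
\def\dist{{\rm dist}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\G{{\mathrm G}}
\def\C{{\mathcal C}}
\def\pt{\partial_t}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Yudovich theory on simply connected domains]
{A Jacobian estimate for Green potentials and Yudovich theory on arbitrary simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be an arbitrary bounded and simply connected planar domain, with Green function $G$. We show that the Green potential $\Psi$ of a bounded function $f\geq 0$ satisfies
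$$
\int_\Omega \big|\nabla_y^\perp G(x,y)\cdot\nabla\Psi(y)\big|\,\d y\leq \frac2\pi\,\Psi(x)\Big(A+\log\Big(1+\frac{\|f\|_{L^1(\Omega)}}{\Psi(x)}\Big)\Big),
$$
where $A$ is an absolute constant and $2/\pi$ is best possible. The proof is by conformal transplantation. We use this bound and two variants of it to study the Euler equations on $\Omega$. Every weak solution with bounded vorticity is transported by its flow. If the initial vorticity is nonnegative, no trajectory reaches $\partial\Omega$ in finite time. If it is moreover constant near $\partial\Omega$, or bounded by a multiple of a Green function, the weak solution is unique for all time. This removes every assumption on the boundary from the theorems of Lacave and of Han and Zlato\v s for bounded domains, and extends them to vorticities which are not constant near the boundary.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{s1}

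Throughout this article, $\Omega$ is a bounded and simply connected planar domain, and nothing else is assumed about its boundary. We write $G(x,y)=G_x(y)>0$ for the Dirichlet Green function of $-\Delta$ on $\Omega$, and $\G f(x)=\int_\Omega G(x,y)f(y)\,\d y$. When $\partial\Omega$ is smooth, the Calder\'on-Zygmund inequality
\begin{equation}\label{cz}
\|D^2\G f\|_{L^p(\Omega)}\leq C_\Omega\, p\,\|f\|_{L^p(\Omega)},\qquad 2\leq p<\infty,
\end{equation}
is the basis of Yudovich's theory \cite{Yud} of the Euler equations with bounded vorticity. Linear growth in $p$ corresponds to the loss of a single logarithm in the Lipschitz bound for the velocity, and Osgood's lemma tolerates this loss. There are three consequences:
\begin{itemize}
\item[(A)] the vorticity is transported by the flow, so that none is created or absorbed at $\partial\Omega$;
\item[(B)] no trajectory reaches $\partial\Omega$ in finite time;
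\item[(C)] the solution is determined by its initial datum.
\end{itemize}

Weak solutions exist on every $\Omega$ as above, by a theorem of G\'erard-Varet and Lacave \cite{GVL}. Properties (A)--(C), on the other hand, have been established only under hypotheses on $\partial\Omega$. Di Plinio and Temam \cite{DT} extended \eqref{cz}, and with it the whole theory, to piecewise $\C^{1,1}$ domains with corners of aperture at most $\frac\pi2$; see also \cite{BDT,LMW}. Their method is to transplant the Biot-Savart law by a conformal map, so that the geometry survives only as a weight, and to estimate the resulting integrals with the loss of one factor $p$ and no more. Inequality \eqref{cz} is false for large $p$ as soon as there is an obtuse corner. Agrawal and Nahmod \cite{AN2} nevertheless proved (C) on a class of domains where \eqref{cz} may fail. Their domains have a bi-Lipschitz Riemann map, and include those of class $\C^{1,\alpha}$ with $\alpha>\frac12$. In \cite{AN1} they treated one obtuse corner, under conditions on the sign and the support of the vorticity.

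On rougher domains, one proves (B) first, and deduces (C) for vorticities which are initially constant near $\partial\Omega$. Lacave \cite{Lac} did so for vorticities of one sign, on piecewise smooth domains with finitely many corners. Lacave and Zlato\v s \cite{LZ} dispensed with the sign when the corners are convex, and showed that without it (B) can fail at a reentrant corner. Han and Zlato\v s \cite{HZ1} gave an essentially sharp geometric condition for (B) when no sign is assumed, and proved (A) under that condition. For nonnegative vorticity, the most general result known to us is also due to Han and Zlato\v s \cite{HZ2}. It gives (A), (B), and (C) for data constant near the boundary, on a class of domains which admits corners of any aperture and nowhere $\C^1$ boundaries, but which is still defined by a condition on the tangent direction of $\partial\Omega$.

These works leave two questions open. Can a sufficiently rough boundary create vorticity? And, for nonnegative vorticity, is any hypothesis on the boundary needed at all? We show that the answer to both is no.

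\subsection{Main results}
Since no analogue of \eqref{cz} is available, we apply conformal transplantation, also used in \cite{DT}, to a different quantity, for which the conformal weight cancels. This is the Jacobian
$$
\{g,h\}:=\nabla^\perp g\cdot\nabla h,\qquad \nabla^\perp=(-\partial_2,\partial_1).
$$
Fix $x_0\in\Omega$ and a conformal map $F$ of the unit disc $\D$ onto $\Omega$ with $F(0)=x_0$. We measure closeness to the boundary by
\begin{equation}\label{delta}
\delta(x):=1-|F^{-1}(x)|=1-\e^{-2\pi G(x_0,x)}\sim\min\{1,G(x_0,x)\}.
\end{equation}

\begin{theorem}\label{thmEll}
There is an absolute constant $A\geq1$ with the following properties. Let $f\in L^\infty(\Omega)$ and $\Psi=\G f$. If $f\geq0$ and $f\not\equiv0$, then for all $x\in\Omega$ and $0<\beta\leq1$
\begin{align}
&\int_\Omega|\{G_x,\Psi\}|\,\d y\leq\frac2\pi\,\Psi(x)\Big(A+\log\Big(1+\frac{\|f\|_{L^1(\Omega)}}{\Psi(x)}\Big)\Big),\label{ell1}\\
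&\int_\Omega\delta^\beta\,|\{G_x,\Psi\}|\,\d y\leq\frac A\beta\,\Psi(x).\label{ell2}
\end{align}
Moreover, there are compact sets $K_j$ increasing to $\Omega$ and functions $\chi_j\in\C^\infty_c(\Omega)$ equal to $1$ on $K_j$, all independent of $f$, such that for $f$ of any sign
\begin{equation}\label{ell3}
\int_\Omega|\{\chi_j,\Psi\}|\,\d y\leq\frac Aj\,\|f\|_{L^1(\Omega)},\qquad j=1,2,\ldots
\end{equation}
\end{theorem}

Our principal results, Theorems \ref{thmFlow} and \ref{thmUniq} of Section \ref{seceuler}, concern the Euler equations on an arbitrary $\Omega$. They give (A) for all bounded vorticities, and (B), with the optimal rate, for all nonnegative ones. They give (C) when the initial vorticity $\omega_0\geq0$ is constant near $\partial\Omega$, and also when
$$
0\leq\omega_0\leq C\delta .
$$
The last condition allows the vorticity to be nonconstant near every boundary point. The domain may have slits and cusps, and its boundary may be fractal, have positive area, or fail to be locally connected.

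\begin{remark}
Since $\log(1+s)\leq ps^{1/p}$ for $p\geq1$, the right side of \eqref{ell1} is at most $A\Psi+p\|f\|_{L^1}^{1/p}\Psi^{1-1/p}$. Thus \eqref{ell1} retains the linear growth in $p$ of \eqref{cz}. The constant $2/\pi$ cannot be lowered, even on the disc; see Remark \ref{remsharp}.
\end{remark}

\begin{remark}
Planar inequalities which need no regularity of the domain have well-known precedents. Two which are close in spirit to Theorem \ref{thmEll} are the Cranston-McConnell bound for conditioned Brownian motion \cite{CM} and the Bethuel-Ghidaglia form of Wente's inequality \cite{BG}. We use neither.
\end{remark}

\subsection{Plan of the article and comments on the proofs}
Section \ref{seceuler} states the results on the Euler equations and derives (A) and (B) from Theorem \ref{thmEll}. The use of the stream function as a Lyapunov function is taken from \cite{Lac,HZ2}. What is new is the bound on its time derivative, which comes from \eqref{ell1}.

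Uniqueness is proved in Sections \ref{secred} and \ref{seclem}. For data constant near $\partial\Omega$ it follows from (B) by a known argument. When $\omega_0\leq C\delta$, we split the transplanted velocity into a geometric term and a singular integral (compare \cite{DT}). The trajectories in the disc then solve
$$
\dot Z=\frac{c(t,Z)}{|F'(Z)|^2}\big(2iZ+E(t,Z)\big),\qquad c\sim1,
$$
where $E$ is small near $\partial\D$. The factor in front may be extremely irregular, but it only affects the speed at which an orbit is traversed. We therefore compare two solutions after changing time separately along each trajectory. A related device, for bi-Lipschitz $F$, is the angular change of variable in \cite{AN2}. The lag between the two clocks costs a single logarithm, thanks to a classical bound on the integral means of $F'$.

Theorem \ref{thmEll} is proved in Section \ref{secell}, which is independent of the rest.

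\subsection*{Notation}
We identify $\R^2$ with $\mathbb C$, so that $\nabla^\perp=i\nabla$. We write $a\lesssim b$ for $a\leq Cb$, and $a\sim b$ when $a\lesssim b\lesssim a$. The implied constants are absolute, except in Sections \ref{secred} and \ref{seclem}, where their dependence is specified. We set $\mu(r)=r\log(1/r)$ and $\mu(0)=0$. This function increases on $[0,1/\e]$. By Osgood's lemma, a measurable $\eps:[0,t_1]\to[0,1/\e]$ with $\eps(t)\leq C\int_0^t\mu(\eps)$ vanishes identically.

We shall use Koebe's estimates \cite[Chapter 1]{Pom}: if $\Phi$ maps $\D$ conformally onto $\Omega$, then
\begin{equation}\label{koebe}
\begin{gathered}
|\Phi'(0)|\leq4\,\dist(\Phi(0),\partial\Omega),\qquad
|\Phi(z)-\Phi(0)|\leq\frac{|\Phi'(0)||z|}{(1-|z|)^2},\\
\Big|\frac{\Phi''(z)}{\Phi'(z)}\Big|\leq\frac6{1-|z|^2}.
\end{gathered}
\end{equation}

\section{Transport and uniqueness for the planar Euler equations}\label{seceuler}

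The vorticity form of the Euler equations on $\Omega$ is
\begin{equation}\label{euler}
\pt\omega+u\cdot\nabla\omega=0,\qquad u=-\nabla^\perp\Psi,\qquad\Psi=\G\omega,\qquad\omega(0)=\omega_0 .
\end{equation}
Let $\omega_0\in L^\infty(\Omega)$ and $0<T\leq\infty$. A \emph{weak solution} is a weak-$*$ continuous map $\omega:[0,T)\to L^\infty(\Omega)$ with $\omega(0)=\omega_0$ and
\begin{equation}\label{weak}
\int_\Omega\big(\omega(t_2)-\omega(t_1)\big)\varphi\,\d x=\int_{t_1}^{t_2}\!\!\int_\Omega\omega\,u\cdot\nabla\varphi\,\d x\,\d t
\end{equation}
for all $0\leq t_1<t_2<T$ and $\varphi\in\C_c^\infty(\Omega)$. For every $\omega_0\in L^\infty(\Omega)$ there is a weak solution with $T=\infty$, by \cite{GVL}.

By interior elliptic estimates, $u$ is continuous on $[0,T)\times\Omega$. On compact subsets it is also log-Lipschitz and of class $W^{1,2}$ in $x$, uniformly in $t$. Hence a unique maximal trajectory passes through each point of $[0,T)\times\Omega$, and it can end prematurely only by leaving every compact subset of $\Omega$. We write $X_t(x)$ for the trajectory with $X_0(x)=x$.

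\begin{theorem}\label{thmFlow}
Let $\omega$ be a weak solution on a bounded, simply connected domain $\Omega$.
\begin{itemize}
\item[(i)] For each $t<T$, the map $X_t$ is a measure preserving homeomorphism between two open subsets of $\Omega$ of full measure, and $\omega(t)\circ X_t=\omega_0$ almost everywhere.
\item[(ii)] Suppose that $\omega_0\geq0$ and $\omega_0\not\equiv0$, and put
$$
\Gamma=\|\omega_0\|_{L^1(\Omega)},\qquad\kappa=\operatorname{ess\,sup}\omega_0-\operatorname{ess\,inf}\omega_0,\qquad
\Lambda=A+\log\Big(1+\frac\Gamma{\Psi}\Big).
$$
Then $X_t$ is a homeomorphism of $\Omega$, and for all $x\in\Omega$ and $t<T$
\begin{equation}\label{rate}
\dist(X_t(x),\partial\Omega)\geq\frac{\Gamma^2}{\|\omega_0\|_{L^\infty(\Omega)}^2|\Omega|^{3/2}}\,\exp\big(-2\Lambda(0,x)\,\e^{\kappa t/\pi}\big).
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}\label{thmUniq}
Let $\Omega$ be a bounded, simply connected domain, and let $\omega_0\in L^\infty(\Omega)$ be nonnegative. Assume that
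\begin{itemize}
\item[(a)] $\omega_0$ is constant outside a compact subset of $\Omega$, or
\item[(b)] $\omega_0\leq CG(x_0,\cdot)$ for some $x_0\in\Omega$ and $C>0$.
\end{itemize}
Then, for every $T\leq\infty$, problem \eqref{euler} has exactly one weak solution on $[0,T)$.
\end{theorem}

\begin{corollary}\label{corgen}
On every bounded, simply connected domain, the data which give rise to exactly one weak solution on $[0,\infty)$ form a residual subset of $\{\omega_0:0\leq\omega_0\leq1\}$, endowed with the $L^1(\Omega)$ distance.
\end{corollary}

\begin{remark}
Nonpositive data are covered by reflection. If $\partial\Omega$ is of class $\C^{1,\alpha}$ for some $\alpha>0$, then $\delta$ is comparable to the distance to the boundary, and (b) holds for every Lipschitz $\omega_0\geq0$ which vanishes on $\partial\Omega$. The sign condition in Theorem \ref{thmFlow}(ii) cannot be dropped, by the examples of \cite{LZ}; part (i) says that the trajectories which reach the boundary always form a null set. Apart from Corollary \ref{corgen}, we make no claim about uniqueness for data which satisfy neither (a) nor (b).
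\end{remark}

\begin{remark}\label{remsharp}
The exponent $\kappa/\pi$ in \eqref{rate} is attained on the disc. The example is a variant of those in \cite{BC,KS}. The function $\varpi=\operatorname{sgn}x_2$ is a steady solution on $\D$, with stream function
$$
\frac4\pi\sum_{k\geq1\text{ odd}}\frac{r^2-r^k}{k(k^2-4)}\sin k\theta .
$$
The radius $\theta=0$ is invariant, and the outward velocity at $r=1-y$ is
$$
\frac4{\pi r}\sum_{k\geq1\text{ odd}}\frac{r^2-r^k}{k^2-4}=\frac2\pi\,y\log\frac1y+O(y).
$$
Hence $\log\log(1/y(t))=2t/\pi+O(1)$ for a particle on this radius which starts near the boundary. Adding the constant $1$ to the vorticity superimposes a rigid rotation. So $1+\varpi(\e^{-it/2}x)$ is a nonnegative solution with $\kappa=2$ and the same rate of approach. The proof below then shows that $2/\pi$ is optimal in \eqref{ell1}, whatever the value of $A$.
\end{remark}

\subsection{Proof of Theorem \ref{thmFlow}}
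Let $U_t$ be the open set of points whose trajectory exists on $[0,t]$. Then $X_t$ is a homeomorphism of $U_t$ onto an open set $V_t$. The trajectories issuing from a compact subset of $U_t$ stay in a compact subset of $\Omega$, so they are unchanged if $\Psi$ is cut off near $\partial\Omega$. Therefore $X_t$ preserves measure, as does the flow of any divergence-free log-Lipschitz field on $\R^2$.

For $\varphi\in\C_c(U_t)$, the function $\varphi\circ X_s^{-1}$, $0\leq s\leq t$, is a continuous, compactly supported solution of the transport equation with velocity $u$. By the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}, which is local, the product of two bounded distributional solutions is again a solution when $u$ is divergence-free and in $L^1_tW^{1,1}_{\rm loc}$. Thus $\int\omega(s)\,\varphi\circ X_s^{-1}\,\d x$ does not depend on $s$. It follows that $\omega(t)\circ X_t=\omega_0$ almost everywhere on $U_t$.

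If $x\in K_j\setminus U_t$, then $\chi_j(X_s(x))$ passes from $1$ to $0$ before time $t$. Since $u\cdot\nabla\chi_j=\{\chi_j,\Psi\}$, estimate \eqref{ell3} gives
$$
|K_j\setminus U_t|\leq\int_0^t\!\!\int_{U_s}|u\cdot\nabla\chi_j|(s,X_s(x))\,\d x\,\d s\leq\frac Aj\int_0^t\|\omega(s)\|_{L^1(\Omega)}\,\d s .
$$
Letting $j\to\infty$, we find $|\Omega\setminus U_t|=0$. The same argument, run backward from time $t$, gives $|\Omega\setminus V_t|=0$. This proves (i).

We turn to (ii). By (i), $\omega(t)$ has the same distribution function as $\omega_0$. In particular $\omega(t)\geq0$ and $\Psi>0$. Choose smooth functions $\eta_k$ on $[0,\infty)$ such that $\eta_k(0)=0$, $0\leq\eta_k'\leq1$, $\eta_k'$ has compact support in $(0,\infty)$, and $\eta_k'\to1$ there. Then $\varphi=\eta_k(G_x)$ belongs to $\C^\infty_c(\Omega)$. Also $\int u\cdot\nabla\varphi=0$ and $|u\cdot\nabla\varphi|\leq|\{G_x,\Psi\}|$. Letting $k\to\infty$ in \eqref{weak}, we obtain for every constant $\omega_*$
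\begin{equation}\label{dtpsi}
|\Psi(t_2,x)-\Psi(t_1,x)|\leq\int_{t_1}^{t_2}\!\!\int_\Omega|\omega-\omega_*|\,|\{G_x,\Psi\}|\,\d y\,\d t .
\end{equation}
Take $\omega_*$ so that $|\omega-\omega_*|\leq\kappa/2$. Then \eqref{ell1} yields $|\pt\Psi|\leq\frac\kappa\pi\Psi\Lambda$. As $|\pt\Lambda|\leq|\pt\Psi|/\Psi$, the function $t\mapsto\log\Lambda(t,x)$ is $\frac\kappa\pi$-Lipschitz for every $x$.

We now observe that, for $q\in\C^1(0,\infty)$ and $M\geq0$,
\begin{equation}\label{along}
\begin{gathered}
\text{if $q(\Psi)$ is $M$-Lipschitz in $t$ at each fixed point,}\\
\text{then it is $M$-Lipschitz along each trajectory.}
\end{gathered}
\end{equation}
Indeed, $u\cdot\nabla\Psi=0$ gives $q(\Psi(t,X_{t+h}))-q(\Psi(t,X_t))=o(h)$. So the Dini derivatives of the continuous function $t\mapsto q(\Psi(t,X_t))$ are bounded by $M$.

Consequently $\Lambda(t,X_t(x))\leq\Lambda(0,x)\e^{\kappa t/\pi}$, and
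\begin{equation}\label{psilow}
\Psi(t,X_t(x))\geq\Gamma\exp\big(-\Lambda(0,x)\e^{\kappa t/\pi}\big).
\end{equation}
To pass to distances, apply \eqref{koebe} with $\Phi(0)=x$ and $\Phi(z)=y$, so that $|z|=\e^{-2\pi G(x,y)}$. The result is $\sinh^2(\pi G(x,y))\leq\dist(x,\partial\Omega)/|x-y|$, whence
$$
\Psi(t,x)\leq\frac{\|\omega_0\|_{L^\infty}}\pi\int_\Omega\frac{\dist(x,\partial\Omega)^{1/2}}{|x-y|^{1/2}}\,\d y\leq\|\omega_0\|_{L^\infty}|\Omega|^{3/4}\dist(x,\partial\Omega)^{1/2}.
$$
Together with \eqref{psilow}, this gives \eqref{rate} for as long as the trajectory exists. So $U_t=\Omega$. The argument applies equally to backward trajectories, and $V_t=\Omega$. \qed

\subsection{Proof of Corollary \ref{corgen}}
Let $\omega^k$ be global solutions whose data take values in $[0,1]$ and converge in $L^1$. By Theorem \ref{thmFlow}(i), $0\leq\omega^k\leq1$. The velocities are then locally uniformly bounded, and the functions $t\mapsto\int\omega^k(t)\varphi$ are equi-Lipschitz for each $\varphi\in\C_c^\infty(\Omega)$. Along a subsequence, $\omega^k(t)$ converges weak-$*$ for every $t$, and the velocities converge pointwise. The limit is a weak solution.

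Fix $\varphi$, a time $t$, and $j\in\mathbb N$. By the above, the set of data which admit two solutions with $|\int(\omega-\tilde\omega)(t)\varphi|\geq1/j$ is closed. By Theorem \ref{thmUniq} it contains no compactly supported datum, so it is nowhere dense. It remains to take the union over $j$, rational $t$, and a countable set of $\varphi$ which is dense in $L^1(\Omega)$. \qed

\section{Proof of Theorem \ref{thmUniq}: reduction to two lemmas}\label{secred}

If $\omega_0\equiv0$, the assertion follows from Theorem \ref{thmFlow}(i), so we assume $\omega_0\not\equiv0$. Let $\omega,\tilde\omega$ be two weak solutions with datum $\omega_0$. Objects attached to the second one carry a tilde. Fix $T_0\in(0,T)$. In this section and the next, all times lie in $[0,T_0]$, and implied constants may depend on $\Omega$, $x_0$, $\omega_0$ and $T_0$.

It suffices to prove that $\omega=\tilde\omega$ on some interval $[0,t_0]$ with $t_0>0$. Indeed, the set of times at which the solutions agree is closed, and both hypotheses persist in time: (a) by Theorem \ref{thmFlow}, and (b) by Proposition \ref{propag} below.

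\subsection{Data which are constant near the boundary}
This case follows from Theorem \ref{thmFlow} by the argument of Marchioro and Pulvirenti \cite{MP}, as in \cite[Proposition 3.2]{LZ}. We recall it briefly. Let $\omega_0$ equal the constant $\omega_*$ outside the compact set $K$. By \eqref{rate}, both flows keep $K$ in a fixed compact set $K'\subset\Omega$ up to time $T_0$, and
$$
u(t,x)=-\omega_*\nabla^\perp\G1(x)-\int_K\nabla_x^\perp G(x,X_t(y))\,(\omega_0(y)-\omega_*)\,\d y .
$$
The same formula holds for $\tilde u$. Near $K'$ the function $\G1$ is smooth, and $|\nabla^jG(x,y)|\lesssim|x-y|^{-j}$ for $j=1,2$.

Set $\eps(t)=\sup_K|X_t-\tilde X_t|$, which is $O(t)$. For $x\in K$ and small $t$, split the integrals for $u(t,X_t(x))-\tilde u(t,\tilde X_t(x))$ according to whether $|X_t(x)-X_t(y)|\leq4\eps$ or not. Both flows preserve measure, so the first region contributes $O(\eps)$. By the mean value theorem, the second contributes $O(\mu(\eps))$. Thus $\eps(t)\lesssim\int_0^t\mu(\eps)$, and $\eps=0$ for small $t$.

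From now on we assume (b). By \eqref{delta}, this means that $0\leq\omega_0\lesssim\delta$.

\subsection{Transplantation to the disc}\label{ssdisc}
We compose all functions with $F$ and keep their names. In particular $\delta(z)=1-|z|$. Set
$$
\lambda=|F'|^2,\qquad\d m=\lambda\,\d z,\qquad R(z,w)=|1-z\bar w|,
$$
where $\d z$ is area measure. Then $m(\D)=|\Omega|$ and $R(z,w)\geq\max\{\delta(z),\delta(w),|z-w|\}$. The flow $Z(t,a)=F^{-1}(X_t(F(a)))$ preserves $m$ and solves $\dot Z=-i\lambda^{-1}\nabla\Psi$. By \eqref{koebe} and the subharmonicity of $\lambda$,
\begin{equation}\label{lam}
|\nabla\log\lambda|\leq12/\delta,\qquad\pi\lambda\delta^2\leq|\Omega| .
\end{equation}
In particular, $\lambda$ and $\delta$ each vary by a bounded factor on the disc $\{w:|w-z|\leq\delta(z)/2\}$.

The Green function of $\D$ is
$$
G(z,w)=-\frac1{4\pi}\log(1-p),\qquad p=\frac{(1-|z|^2)(1-|w|^2)}{R^2}=1-\frac{|z-w|^2}{R^2}.
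$$
Choose a smooth positive function $h$ on $[0,1]$ with $p\,h(p)=-\frac1{4\pi}\log(1-p)$ for $p\leq\frac{99}{100}$, and split
$$
G=(1-|z|^2)H+G^\flat,\qquad H(z,w):=\frac{1-|w|^2}{R^2}\,h(p).
$$
Derivatives of $p$ of order $j$ are $O(R^{-j})$. Therefore
\begin{equation}\label{H}
H\sim\frac{\delta(w)}{R^2},\qquad|\nabla_z^jH|+\delta(w)|\nabla_w\nabla_z^jH|\lesssim\frac{\delta(w)}{R^{2+j}},\qquad j=0,1,2.
\end{equation}
The kernel $G^\flat$ vanishes unless $|z-w|\leq R/10$, which forces $|z-w|\leq\delta(z)/4$. On this set
\begin{equation}\label{Gflat}
|G^\flat|\lesssim\log\frac{\delta(z)}{|z-w|},\qquad|\nabla^j_{z,w}G^\flat|\lesssim|z-w|^{-j},\quad j=1,2.
\end{equation}
Correspondingly,
\begin{equation}\label{split}
\Psi=(1-|z|^2)\,c+\Psi^\flat,\qquad c(t,z):=\int_\D H(z,w)\,\omega(t,w)\,\d m(w),
\end{equation}
where $\Psi^\flat$ is the integral of $G^\flat$ against $\omega\,\d m$.

\begin{proposition}\label{propag}
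There is $C_1\geq1$ such that, for $t\leq T_0$ and $a\in\D$,
\begin{equation}\label{depth}
C_1^{-1}\delta(a)\leq\delta(Z(t,a))\leq C_1\delta(a).
\end{equation}
Moreover $0\leq\omega(t)\lesssim\delta$ and $c\sim1$. The same holds for the second solution.
\end{proposition}

\begin{proof}
At time $0$, \eqref{H} gives $c\lesssim\int\delta(w)^2R^{-2}\,\d m\leq|\Omega|$, while \eqref{Gflat} and \eqref{lam} give $|\Psi^\flat|\lesssim\lambda\delta^3\lesssim\delta$. Also $G\geq p/(4\pi)\gtrsim\delta(z)\delta(w)$. Hence $\Psi(0,\cdot)\sim\delta$, and $\Lambda(0,\cdot)=\log(1/\delta)+O(1)$.

Put $\beta=\e^{-2\kappa T_0/\pi}$. We know that $\log\Lambda$ is $\frac\kappa\pi$-Lipschitz in time, both along trajectories and at fixed points. So
$$
\Lambda(0,a)\geq\beta^{1/2}\Lambda(t,Z(t,a))\geq\beta\Lambda(0,Z(t,a)).
$$
It follows that $\delta(a)\lesssim\delta(Z(t,a))^\beta$, and thus $\omega(t)\lesssim\delta^\beta$. We return to \eqref{dtpsi}, now with $\omega_*=0$, and apply \eqref{ell2}. This gives $|\pt\Psi|\lesssim\Psi$. Using \eqref{along} with $q=\log$, we get
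$$
\delta(Z(t,a))\sim\Psi(0,Z(t,a))\sim\Psi(t,Z(t,a))\sim\Psi(0,a)\sim\delta(a).
$$
This is \eqref{depth}. The bounds $\omega(t)\lesssim\delta$ and $c\lesssim1$ follow. Finally, $c\gtrsim\int\delta\,\omega(t)\,\d m\sim\int\delta\,\omega_0\,\d m>0$.
\end{proof}

For $g\geq0$ in $L^1(\D)$, define
$$
Bg(z):=\int_\D\frac{\delta(w)^2}{R(z,w)^3}\,g(w)\,\d w,\qquad b:=B\lambda .
$$
Restricting the integral to $|w-z|\leq\delta(z)/4$ shows that $\lambda\delta\lesssim b$. Thus \eqref{H}, \eqref{Gflat} and Proposition \ref{propag} yield
\begin{equation}\label{cb}
|\nabla c|+\delta|\nabla^2c|\lesssim b,\qquad|\nabla\Psi^\flat|\lesssim\lambda\delta^2\lesssim\delta b .
\end{equation}
We also have
\begin{equation}\label{small}
\delta(z)b(z)\leq\int_\D\min\Big\{1,\frac{\delta(z)}{\delta(w)}\Big\}\,\d m(w).
\end{equation}
The right side is at most $|\Omega|$, and it tends to $0$ with $\delta(z)$. In particular, $|\nabla\Psi|\lesssim1$ on $\D$. By \eqref{split}, the equation of the trajectories reads
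\begin{equation}\label{ode}
\dot Z=\frac c\lambda\,(2iZ+E),\qquad E:=-\frac ic\big((1-|z|^2)\nabla c+\nabla\Psi^\flat\big),\qquad|E|\lesssim\delta b .
\end{equation}
The functions $1/\lambda$ and $b/\lambda$ need not be bounded. The next proposition shows that their integrals along trajectories are.

\begin{proposition}\label{orbit}
There is $\delta_1>0$ such that, whenever $\delta(a)\leq\delta_1$ and $g\geq0$,
$$
\int_0^{T_0}\frac{\d t}{\lambda(Z(t,a))}\lesssim1,\qquad\int_0^{T_0}\frac{Bg}{\lambda}(Z(t,a))\,\d t\lesssim\|g\|_{L^1(\D)} .
$$
\end{proposition}

\begin{proof}
By \eqref{depth} and \eqref{small}, we may choose $\delta_1$ so that $|Z|\geq\frac12$ and $|E|\leq\frac12$ along the trajectory. By \eqref{ode}, its argument $\theta(t)$ satisfies $\dot\theta\sim1/\lambda(Z)$. Integrating \eqref{lam} along a radius and using \eqref{depth}, we find $\lambda(Z)\sim\lambda(|a|\e^{i\theta})$. Therefore the duration of each full turn is comparable to
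$$
\int_0^{2\pi}\lambda(|a|\e^{i\theta})\,\d\theta\geq2\pi\lambda(0).
$$
So the number of turns before time $T_0$ is bounded, which is the first claim. For the second, note that $R(Z,w)\gtrsim\delta(w)+|\e^{i\theta}-\e^{i\arg w}|$. The integral of $\delta(w)^2R(Z,w)^{-3}\,\d\theta$ over one turn is therefore bounded uniformly in $w$, and we conclude by Tonelli's theorem.
\end{proof}

\subsection{Matching the two flows}\label{ssmatch}
For each label $a\in\D$, define $s=s(t,a)$ by
$$
\int_0^{s}\frac{\tilde c(s',\tilde Z(s',a))}{\lambda(\tilde Z(s',a))}\,\d s'=\int_0^t\frac{c(t',Z(t',a))}{\lambda(Z(t',a))}\,\d t',
$$
for as long as this equation has a solution $s\leq T_0$. We abbreviate
$$
z=Z(t,a),\qquad\tilde z=\tilde Z(s(t,a),a),\qquad n=n(t,a):=\frac{|z-\tilde z|}{\delta(a)} .
$$
By \eqref{ode},
\begin{equation}\label{matched}
\dot s=\frac{c(t,z)}{\tilde c(s,\tilde z)}\,\frac{\lambda(\tilde z)}{\lambda(z)},\qquad
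\frac{\d}{\d t}(z-\tilde z)=\frac{c(t,z)}{\lambda(z)}\Big(2i(z-\tilde z)+E(t,z)-\tilde E(s,\tilde z)\Big).
\end{equation}
Note that no difference of values of $\lambda$ appears in the second equation.

Let $n_0=1/(10C_1)$. While $n\leq n_0$ we have $|z-\tilde z|\leq\delta(z)/10$, and so $\dot s\sim1$. Hence there is $t_1\in(0,T_0)$, independent of $a$, with the following property. Up to time $t_1$, or up to the first time at which $n=n_0$ if this comes earlier, $s(t,a)$ is defined and $|s(t,a)-t|\leq\frac1{10}$. From now on $t\leq t_1$. We call $a$ \emph{matched} at time $t$ if $n(\cdot,a)<n_0$ on $[0,t]$. For the other labels we put $n(t,a)=n_0$. This truncation spares us a continuity argument uniform in $a$.

Let $\delta_0\in(0,\delta_1]$ be a parameter to be chosen at the end. \emph{Implied constants do not depend on $\delta_0$.} We introduce the nondecreasing functions
\begin{align*}
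N(t)&=\sup\{n(t',a):t'\leq t,\ a\in\D\},\\
N_0(t)&=\sup\{n(t',a):t'\leq t,\ \delta(a)\geq\delta_0\},\\
L(t)&=\sup\{|s(t',a)-t'|:t'\leq t,\ a\text{ matched at time }t'\},
\end{align*}
and $\eps=N+L\leq\frac15$. We also need two densities on $\D$, again nondecreasing in $t$:
\begin{equation}\label{dens}
\nu:=\big(N_0+N\mathbf 1_{\{\delta\leq C_1\delta_0\}}\big)\lambda,\qquad\lambda_L:=\min\{\lambda,L/\delta\}.
\end{equation}
Their norms in $L^1(\D)$ are denoted by $\|\cdot\|_1$. The expression $L\log(1/\eps)$ is read as $0$ when $\eps=0$. The following two lemmas are proved in Section \ref{seclem}.

\begin{lemma}\label{lemcomp}
If $a$ is matched at time $t$, then
\begin{align}
|c(t,z)-\tilde c(s,\tilde z)|&\lesssim n+\|\nu\|_1+L,\label{comp1}\\
|\nabla c(t,z)-\nabla\tilde c(s,\tilde z)|&\lesssim n\,b(z)+B(\nu+\lambda_L)(z),\label{comp2}\\
|\nabla\Psi^\flat(t,z)-\nabla\tilde\Psi^\flat(s,\tilde z)|&\lesssim\lambda(z)\delta(z)^2\mu(\eps)+\delta(z)L\log(1/\eps).\label{comp3}
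\end{align}
\end{lemma}

\begin{lemma}\label{lemmeans}
For $0\leq L\leq\frac15$ we have $\|\lambda_L\|_1\lesssim\mu(L)$.
\end{lemma}

\subsection{Conclusion of the proof}
Put $I(t)=\int_0^t\mu(\eps(t'))\,\d t'$. Our aim is to bound $\eps$ by a multiple of $I$.

\subsubsection{Estimating the lag}
The first equation in \eqref{matched}, together with \eqref{lam} and \eqref{comp1}, gives $|\dot s-1|\lesssim\eps$ for matched labels. Hence
\begin{equation}\label{lag}
L(t)\lesssim\int_0^t\eps(t')\,\d t'\leq t\,\eps(t).
\end{equation}
No logarithm has been lost here, so we can afford one more. Since $\eps$ is nondecreasing, \eqref{lag} implies
\begin{equation}\label{lag2}
L\leq L\log(1/\eps)\lesssim I .
\end{equation}
For $\eps>0$ we write $\mu(L)=L\log(1/\eps)+\eps\,\mu(L/\eps)$ and use $\mu(r)\leq\sqrt r$. By Lemma \ref{lemmeans} and \eqref{lag},
\begin{equation}\label{lag3}
\|\lambda_L\|_1\lesssim\mu(L)\lesssim I+\sqrt t\,\eps .
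\end{equation}

\subsubsection{Estimating the displacement}
In the second equation of \eqref{matched}, the term $2i(z-\tilde z)$ is orthogonal to $z-\tilde z$ and does not change its length. By \eqref{ode} and \eqref{cb},
$$
|E-\tilde E|\lesssim\delta b\,\big(n+|c-\tilde c|\big)+\delta|\nabla c-\nabla\tilde c|+|\nabla\Psi^\flat-\nabla\tilde\Psi^\flat| .
$$
Here functions with a tilde are evaluated at $(s,\tilde z)$, and the others at $(t,z)$. We insert Lemma \ref{lemcomp}, divide by $\delta(a)\sim\delta(z)$, and integrate over the times at which $a$ is matched. For every $a\in\D$ this gives
\begin{equation}\label{main}
n(t,a)\lesssim I(t)+\int_0^t\Big(b\,\big(n+\|\nu\|_1+L\big)+B(\nu+\lambda_L)+L\log\frac1\eps\Big)\frac{\d t'}\lambda ,
\end{equation}
where the integrand is evaluated at time $t'$ and at the point $Z(t',a)$.

If $\delta(a)\geq\delta_0$, the trajectory stays in the compact set $\{\delta\geq\delta_0/C_1\}$. On this set, $1/\lambda$, $b$ and $Bg/\|g\|_1$ are bounded in terms of $\delta_0$. As $\|\nu\|_1\lesssim\eps$ and $\|\lambda_L\|_1\lesssim\mu(\eps)$, we get
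\begin{equation}\label{inner}
N_0(t)\leq C(\delta_0)I(t).
\end{equation}

If $\delta(a)<\delta_0$, we replace $\nu$, $L$ and $\lambda_L$ in \eqref{main} by their values at the final time $t$, and we bound $L\log(1/\eps)$ by a multiple of $I(t)$, using \eqref{lag2}. Proposition \ref{orbit} applies to each of the resulting integrals. In particular $\int b/\lambda\,\d t'\lesssim1$, so Gronwall's lemma removes the term containing $n$ at the cost of a constant factor. We are left with
$$
n(t,a)\lesssim I+\|\nu\|_1+\|\lambda_L\|_1\lesssim I+N_0+m(\{\delta\leq C_1\delta_0\})\,N+\sqrt t\,\eps ,
$$
by \eqref{dens} and \eqref{lag3}. Combining this with \eqref{lag2} and \eqref{inner},
$$
\eps(t)\leq C\Big(m(\{\delta\leq C_1\delta_0\})+\sqrt t\Big)\eps(t)+C(\delta_0)I(t),
$$
with $C$ independent of $\delta_0$. The measure $m$ is finite, so we can choose $\delta_0$, and then $t_0\leq t_1$, to make the coefficient of $\eps(t)$ at most $\frac12$ for $t\leq t_0$. Osgood's lemma now gives $\eps=0$ on $[0,t_0]$. All labels are therefore matched, with $s(t,a)=t$ and $Z=\tilde Z$. By Theorem \ref{thmFlow}(i), $\omega=\tilde\omega$ on $[0,t_0]$. This proves Theorem \ref{thmUniq}, subject to the two lemmas.

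\section{Proof of Lemmas \ref{lemcomp} and \ref{lemmeans}}\label{seclem}

\subsection{Proof of Lemma \ref{lemcomp}}
If $\eps(t)=0$, all the left sides vanish, so we assume $\eps=\eps(t)>0$. We keep $t$, $a$, $z$, $\tilde z$ and $s=s(t,a)$ fixed, and write $a'$ for a variable label. Let $\mathcal M$ be the open set of labels matched at time $t$. For $a'\in\mathcal M$, let $S(a')$ be the segment from $w=Z(t,a')$ to $\tilde Z(s(t,a'),a')$. Its length is $n(t,a')\delta(a')\leq\delta(w)/10$.

For a bounded $k\in\C^1(\D)$, consider
$$
\mathcal E(k):=\int_\D k\,\big(\omega(t)-\tilde\omega(s)\big)\,\d m=\int_\D\big(k(Z(t,a'))-k(\tilde Z(s,a'))\big)\,\omega_0(a')\,\d m(a').
$$
We claim that
\begin{equation}\label{basic}
\begin{split}
|\mathcal E(k)|&\lesssim\int_{\mathcal M}n(t,a')\,\delta(a')^2\sup_{S(a')}|\nabla k|\,\d m(a')\\
&\quad+\int_{\D\setminus\mathcal M}n(t,a')\,\delta(a')\big(|k(Z(t,a'))|+|k(\tilde Z(s,a'))|\big)\,\d m(a')\\
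&\quad+L\int_\D\delta\,|\nabla k|\,\d w .
\end{split}
\end{equation}
The unmatched labels give the second term, because $\omega_0\lesssim\delta$ and $n=n_0$ for them. For $a'\in\mathcal M$ we add and subtract $k(\tilde Z(s(t,a'),a'))$. The mean value theorem on $S(a')$ gives the first term. What remains is the increment of $k$ along $\tilde Z(\cdot,a')$ between the times $s$ and $s(t,a')$. Both lie in $J=[t-L,t+L]\cap[0,T_0]$. Since $\tilde Z$ preserves $m$, the total contribution is at most
$$
\int_J\int_\D\tilde\omega\,|\nabla k|\,\frac{|\nabla\tilde\Psi|}\lambda\,\d m\,\d s'=\int_J\int_\D\tilde\omega\,|\nabla k|\,|\nabla\tilde\Psi|\,\d w\,\d s'\lesssim L\int_\D\delta\,|\nabla k|\,\d w .
$$
The weight $\lambda$ has cancelled, and \eqref{basic} is proved.

By \eqref{depth} and \eqref{dens}, we have
\begin{equation}\label{nnu}
n(t,a')\leq\frac\nu\lambda(w)\qquad\text{for }w=Z(t,a')\text{ and for }w=\tilde Z(s,a').
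\end{equation}
Moreover, $\delta$ and $R(z,\cdot)$ vary by bounded factors along each $S(a')$.

\subsubsection{Proof of \eqref{comp1}}
Take $k=H(z,\cdot)$ in \eqref{basic}. By \eqref{H}, \eqref{nnu} and the invariance of $m$,
$$
|c(t,z)-\tilde c(s,z)|\lesssim\int_\D\frac{\delta(w)^2}{R^2}\,\nu\,\d w+L\int_\D\frac{\delta(w)}{R^2}\,\d w\lesssim\|\nu\|_1+L .
$$
In the last step we used $\delta(w)R^{-2}\leq|z-w|^{-1}$. The function $b$ varies by a bounded factor between $z$ and $\tilde z$. So \eqref{cb} and \eqref{small} give $|\tilde c(s,z)-\tilde c(s,\tilde z)|\lesssim n\,\delta(z)b(z)\lesssim n$.

\subsubsection{Proof of \eqref{comp2}}
By \eqref{cb}, $|\nabla\tilde c(s,z)-\nabla\tilde c(s,\tilde z)|\lesssim n\,b(z)$. It remains to bound $\mathcal E(k)$ for $k=\nabla_zH(z,\cdot)$. A direct use of \eqref{basic} would produce the unbounded factor $\log(1/\delta(z))$. We therefore use it only where $\lambda\delta\gtrsim L$.

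Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
$$
\chi(w)=\zeta\big(\lambda(w)(1-|w|^2)/L\big),
$$
with $\chi\equiv1$ if $L=0$. By \eqref{lam}, $|\nabla\chi|\lesssim1/\delta$. So \eqref{H} gives
$$
|\chi k|+\delta(w)|\nabla(\chi k)|\lesssim\delta(w)R^{-3}.
$$
On the support of $\chi$ we have $L\lesssim\delta\lambda_L$. Thus \eqref{basic} and \eqref{nnu} yield $|\mathcal E(\chi k)|\lesssim B\nu(z)+B\lambda_L(z)$. On the support of $1-\chi$ we have $\lambda\lesssim\lambda_L$. There the bounds $\omega,\tilde\omega\lesssim\delta$ suffice, and they give $|\mathcal E((1-\chi)k)|\lesssim B\lambda_L(z)$.

\subsubsection{Proof of \eqref{comp3}}
Here $\delta$ and $\lambda$ stand for the numbers $\delta(z)$ and $\lambda(z)$. If some label is unmatched, then $\eps\geq n_0$ and \eqref{comp3} follows from \eqref{cb}. So we assume that $\mathcal M=\D$. On the disc $Q=\{w:|w-z|\leq\delta/2\}$, the measures $\omega\,\d m$ and $\tilde\omega\,\d m$ have density $O(\lambda\delta)$. For $z'$ on the segment $[z,\tilde z]$, set
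$$
k(z',w)=\nabla_zG^\flat(z',w)\,\zeta\Big(\frac{|z'-w|}{\eps\delta}\Big).
$$
This kernel is supported in $w\in Q$, and \eqref{Gflat} gives
$$
|\nabla_{z',w}k|\lesssim(|z'-w|+\eps\delta)^{-2}.
$$
The integral of the right side over $Q$ is $O(\log(1/\eps))$.

Replacing $\nabla_zG^\flat$ by $k$ changes each of $\nabla\Psi^\flat(t,z)$ and $\nabla\tilde\Psi^\flat(s,\tilde z)$ by $O(\lambda\delta^2\eps)$. Since $|z-\tilde z|\lesssim\eps\delta$, replacing $k(\tilde z,\cdot)$ by $k(z,\cdot)$ costs $O(\lambda\delta^2\mu(\eps))$. Finally, we apply \eqref{basic} to $k(z,\cdot)$. A segment $S(a')$ which meets the support of this function starts at a point $w\in Q$ and has length $O(\eps\delta)$. On such a segment $|\nabla_wk(z,\cdot)|\lesssim(|z-w|+\eps\delta)^{-2}$. Hence
$$
|\mathcal E(k(z,\cdot))|\lesssim\big(\eps\lambda\delta^2+L\delta\big)\log(1/\eps),
$$
and \eqref{comp3} follows. \qed

\subsection{Proof of Lemma \ref{lemmeans}}
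We need the following bound on integral means:
\begin{equation}\label{means}
M(r):=\int_0^{2\pi}|F'(r\e^{i\theta})|^q\,\d\theta\leq M(0)\,(1-r^2)^{-9q^2},\qquad q>0.
\end{equation}
This is classical. The method goes back to Clunie and Pommerenke \cite{CP}, and better exponents are in \cite[Chapter 8]{Pom}. For completeness, here is the proof. We have $\Delta|F'|^q=q^2|F'|^q|F''/F'|^2$, so \eqref{koebe} gives $\Delta M\leq36q^2(1-r^2)^{-2}M$. The function $P=(1-r^2)^{-9q^2}$ satisfies the reverse inequality. Hence $r(M'P-MP')$ is nonincreasing. It vanishes at $r=0$, so $M/P$ is nonincreasing.

With $q=\frac1{36}$, \eqref{means} says that $\int_0^{2\pi}\lambda^{1/72}\,\d\theta\lesssim\delta^{-1/144}$. Let $L>0$. We use $\lambda_L\leq L/\delta$ where $\delta\geq L^2$, and $\lambda_L\leq(L/\delta)^{71/72}\lambda^{1/72}$ elsewhere. This gives
$$
\|\lambda_L\|_1\lesssim L\log\frac1L+L^{71/72}\int_0^{L^2}y^{-143/144}\,\d y=\mu(L)+144L\lesssim\mu(L),
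$$
as claimed. \qed

\section{Bipolar coordinates and proof of Theorem \ref{thmEll}}\label{secell}

Let $\rho$ be the hyperbolic distance of curvature $-1$ on $\Omega$, that is, the distance carried over from $\D$ by $F$. By conformal invariance,
$$
G(x,y)=g(\rho(x,y)),\qquad g(r)=\frac1{2\pi}\log\coth\frac r2,\qquad g'(r)=-\frac1{2\pi\sinh r}.
$$
The function $g$ is integrable on $(0,\infty)$, and
\begin{equation}\label{gsize}
\pi^{-1}\e^{-r}\leq g(r)\leq\e^{-r},\qquad r\geq1.
\end{equation}

Fix distinct points $x,x'\in\Omega$ and put
$$
\ell=\rho(x,x'),\qquad r_1(y)=\rho(x,y),\qquad r_2(y)=\rho(x',y).
$$
The complete geodesic through $x$ and $x'$ divides $\Omega$ into two parts. A hyperbolic triangle is determined up to isometry by its side lengths, and these are subject only to the triangle inequalities. So $y\mapsto(r_1,r_2)$ is a smooth bijection of each part onto
$$
\Sigma_\ell=\{(r_1,r_2):|r_1-r_2|<\ell<r_1+r_2\}.
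$$
Its Jacobian is $\{r_1,r_2\}$. For $\C^1$ functions $g_1,g_2$ on $(0,\infty)$ and measurable $W\geq0$, we deduce that
\begin{equation}\label{bipolar}
\int_\Omega W(r_1,r_2)\,|\{g_1(r_1),g_2(r_2)\}|\,\d y=2\iint_{\Sigma_\ell}W\,|g_1'(r_1)|\,|g_2'(r_2)|\,\d r_1\d r_2 .
\end{equation}
The domain $\Omega$ does not appear on the right side.

\begin{proposition}\label{kernel}
There is an absolute constant $A$ such that, for $x\neq x'$ and $0<\beta\leq1$,
\begin{align}
&\int_\Omega|\{G_x,G_{x'}\}|\,\d y\leq\frac2\pi\,G(x,x')\Big(A+\log\Big(1+\frac1{G(x,x')}\Big)\Big),\label{ker1}\\
&\int_\Omega\delta^\beta\,|\{G_x,G_{x'}\}|\,\d y\leq\frac A\beta\,G(x,x').\label{ker2}
\end{align}
\end{proposition}

\begin{proof}
Put $\sigma=r_1+r_2$ and $v=r_1-r_2$. Then $2\sinh r_1\sinh r_2=\cosh\sigma-\cosh v$. For $W=W(v)$, formula \eqref{bipolar} becomes
\begin{equation}\label{exact}
\int_\Omega W(v)\,|\{G_x,G_{x'}\}|\,\d y=\frac1{2\pi^2}\int_\ell^\infty\!\!\int_{-\ell}^\ell\frac{W(v)\,\d v\,\d\sigma}{\cosh\sigma-\cosh v}.
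\end{equation}

Suppose first that $\ell\leq1$. We have $\cosh\sigma-\cosh v\geq(\sigma^2-v^2)/2$. For $W=1$, the double integral in \eqref{exact} is therefore at most
$$
2\int_1^\infty\log\Big(\frac{\sigma+1}{\sigma-1}\Big)\frac{\d\sigma}\sigma<\infty .
$$
As $G(x,x')\geq g(1)$ and $\delta\leq1$, both claims follow in this case.

Now let $\ell\geq1$. From the factorization
$$
\cosh\sigma-\cosh v=\tfrac12\,\e^\sigma\big(1-\e^{-\sigma-|v|}\big)\big(1-\e^{-\sigma+|v|}\big)
$$
we obtain, for $|v|<\ell<\sigma$,
$$
\frac1{\cosh\sigma-\cosh v}\leq2\e^{-\sigma}+\frac{8\,\e^{-\ell}}{\e^{\sigma-|v|}-1}.
$$
The integral of the last term over this region is at most $16\,\e^{-\ell}\int_0^\infty r(\e^r-1)^{-1}\,\d r$. For $0\leq W\leq1$, we conclude that
\begin{equation}\label{final}
\int_\Omega W(v)\,|\{G_x,G_{x'}\}|\,\d y\leq\frac{\e^{-\ell}}{\pi^2}\Big(\int_{-\ell}^\ell W(v)\,\d v+C\Big).
\end{equation}
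By \eqref{gsize}, $\e^{-\ell}\leq\pi G(x,x')$ and $\ell\leq\log(1/G(x,x'))$. So $W=1$ gives \eqref{ker1}.

For \eqref{ker2}, note that $\delta(y)=1-\tanh(\rho(x_0,y)/2)\leq2\e^{-\rho(x_0,y)}$. Since $v$ is $2$-Lipschitz with respect to $\rho$, we have $\delta^\beta\leq2W(v)$ with $W(v)=\e^{-\beta|v-v(x_0)|/2}$. The integral of this $W$ over $\R$ is $4/\beta$, and \eqref{final} gives \eqref{ker2}.
\end{proof}

\subsection{Proof of Theorem \ref{thmEll}}
For $y\neq x$ we have
$$
\{G_x,\Psi\}(y)=\int_\Omega\{G_x,G_{x'}\}(y)\,f(x')\,\d x' .
$$
When $f\geq0$, estimate \eqref{ell2} is thus obtained by integrating \eqref{ker2} against $f$. Estimate \eqref{ell1} follows in the same way from \eqref{ker1}, by Jensen's inequality for the concave function $r\mapsto r\log(1+1/r)$ and the probability measure $f\,\d x'/\|f\|_{L^1(\Omega)}$.

For \eqref{ell3}, let $K_j=\{y:\rho(x_0,y)\leq j\}$ and $\chi_j=1-\zeta(\rho(x_0,\cdot)/j)$, where $\zeta$ is a fixed smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. We apply \eqref{bipolar} with $x=x_0$. Since $r_2>|r_1-\ell|$ on $\Sigma_\ell$,
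$$
\int_\Omega|\{\chi_j,G_{x'}\}|\,\d y\lesssim\frac1j\int_0^\infty g(|r_1-\ell|)\,\d r_1\lesssim\frac1j,
$$
uniformly in $x'\neq x_0$. Integrating against $|f(x')|$, and enlarging $A$ if necessary, we obtain \eqref{ell3}. \qed

\end{document}
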